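# On the exponential accuracy of the large-$N$ asymptotics of the bosonic wave function for singular interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the asymptotic series in powers of $N^{-1/2}$ for the wave function of $N$ bosons whose interaction has the coefficient $1/N$. Maslov and Shvedov constructed this series for smooth bounded potentials. We prove that it exists to all orders for potentials in $L^p+L^\infty$ on $\mathbb R^\nu$, $p>\max(1,\nu/2)$, and for the $\delta$-interaction on the line. In three dimensions this includes the Coulomb potential and every singularity $\pm|x|^{-s}$ with $s<2$. The initial one-particle state need only be square integrable. The error after $L$ terms is at most $\Gamma(\Gamma L/N)^{L/2}$ in norm, for all $L$ and $N$, where $\Gamma$ grows at most exponentially in time. Truncation at an order proportional to $N$ therefore gives the wave function with an error exponentially small in $N$. We also prove a matching lower bound for the coefficients, which shows that the series diverges in general and that the dependence on $L$ cannot be improved. Finally, the one-particle correlation function converges at the rate $1/N$ for all these potentials and initial states.

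## 1. Introduction

For bosons, Kac's hypothesis of chaos conservation [1] says that if all particles start in the same one-particle state, then any fixed number of them remain asymptotically in a product state as $N\to\infty$. The equation of motion is

$$
i\frac{d}{dt}\Psi_N^t=H_N\Psi_N^t,\qquad H_N=\sum_{i=1}^N h_i+\frac1N\sum_{i<j}V(x_i,x_j),\tag{1}
$$

where $h=-\Delta+U$ in suitable units. The limiting one-particle state solves the Hartree equation

$$
i\frac{d}{dt}\varphi^t=\Big(h+w^t-\frac{\mu^t}2\Big)\varphi^t,\qquad w^t(x)=\int V(x,y)|\varphi^t(y)|^2dy,\qquad \mu^t=(\varphi^t,w^t\varphi^t).\tag{2}
$$

The term $\mu^t/2$ only fixes the phase.

Maslov and Shvedov [2] showed that the full wave function does not in general stay close to a product. For smooth bounded potentials they constructed an asymptotic series for it. In the normalization of section 2 the series reads

$$
\Psi_N^t\sim J^N_{\varphi^t}\big(\chi_0^t+N^{-1/2}\chi_1^t+N^{-1}\chi_2^t+\dots\big),\tag{3}
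$$

where the $\chi_m^t$ are $N$-independent vectors of a Fock space. For each fixed $L$, the first $L$ terms give an error $O(N^{-L/2})$. We ask whether this series survives for singular potentials, and how accurately it determines the wave function when $L$ may grow with $N$.

**Earlier work.** For the problem (1) with Coulomb interaction, the leading term of (3) was justified in [7, 8]. Approximations of arbitrary fixed order were obtained in [9] and, with $N$-independent coefficients, by Boßmann, Petrat, Pickl and Soffer [10]. The paper [10] is the closest to ours. It assumes a bounded potential and $\varphi^0\in H^1$, and it leaves the extension to the Coulomb potential as an expected but harder result.

The analogous problem for coherent states, where the particle number is not fixed, goes back to Hepp [3] and Ginibre and Velo [4]. In that setting Ginibre and Velo proved Borel summability for bounded potentials [5]. They also obtained an asymptotic expansion for a class of unbounded potentials [6], with weaker estimates; see the accounts in [10] and [11, Remark 3.5].

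More is known about correlation functions of finite order. An expansion for them is given in [12]. Their convergence was proved for the Coulomb potential without regularity of $\varphi^0$ in [13], for stronger singularities in [14], and for the $\delta$-interaction in [16]. The rate $1/N$ was obtained in [15] for potentials in $L^2+L^\infty$ and $\varphi^0\in H^1(\mathbb R^3)$. Exponential moments of the number of excited particles were recently bounded in [17], for bounded interactions and for $V^2\le D(1-\Delta)$. The leading norm approximation has also been extended to the Gross–Pitaevskii scaling [18] and, for special states, to longer times (see [19] and its references). We do not pursue these last two directions.

**The result.** Let $\Psi_N^0=(\varphi^0)^{\otimes N}$ with any unit vector $\varphi^0\in L^2$. For all the potentials listed in the abstract we prove that

$$
\Big\|\Psi_N^t-J^N_{\varphi^t}\sum_{m<L}N^{-m/2}\chi^t_m\Big\|\le\Gamma\Big(\frac{\Gamma L}{N}\Big)^{L/2},\qquad \Gamma=e^{C(1+|t|)},\tag{4}
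$$

for all $N,L\ge1$ and $t\in\mathbb R$. A suitable $L$ makes the error at most $2\Gamma e^{-N/(6\Gamma)}$. To our knowledge, for the problem (1) the expansion to all orders is new already for the Coulomb potential, and the exponential accuracy is new already for bounded potentials. For semiclassical wave packets in finite dimension, exponential accuracy by optimal truncation was proved by Hagedorn and Joye [20].

**The method.** As Fröhlich, Knowles and Schwarz [13] did for observables, we combine Kato smoothing [22] with a count of terms in a perturbation series. We group the terms by the partial commutations of Cartier and Foata [24]; a related grouping is used in [25]. The dyadic decomposition of time orderings is that of Christ and Kiselev [23]. The main new step is Lemma 3, which bounds each group, with any number of loops, by $C^r$ in order $r$.

The theorems are formulated in section 2. Sections 3–5 treat a short time interval. Section 6 shows how to pass from holomorphic approximations to an asymptotic series, and section 7 completes the proofs. In section 8 we identify the coefficients and prove divergence. Section 9 returns to chaos conservation.

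## 2. The canonical operator and formulation of the theorems

**1.** Let $\mathcal X$ be a $\sigma$-finite measure space with $L^2(\mathcal X)$ separable. Let $\mathcal F$ be the symmetric Fock space over $L^2(\mathcal X)$, with vacuum $\Omega$, number operator $\hat n$, and creation and annihilation operators $a^\pm[f]$. We write $P_n$ for the projector on the $n$-particle sector. For a unit vector $\varphi$, let $\mathcal F_\varphi\subset\mathcal F$ be the Fock space over $\{\varphi\}^\perp$.

For $S\subset\{1,\dots,N\}$ with $|S|=n$ and $\chi\in P_n\mathcal F_\varphi$, put $\iota_S\chi=\chi(x_S)\prod_{i\notin S}\varphi(x_i)$. Define

$$
J^N_\varphi\chi=\sum_{n=0}^N\binom Nn^{-1/2}\sum_{|S|=n}\iota_SP_n\chi .\tag{5}
$$

The ranges of different $\iota_S$ are orthogonal. Thus $J^N_\varphi$ maps the subspace $\hat n\le N$ of $\mathcal F_\varphi$ unitarily onto the symmetric functions in $L^2(\mathcal X^N)$, and vanishes on its complement. This normalization is due to [21]. Set

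$$
\gamma_n(\varepsilon)=\prod_{l=0}^{n-1}(1-l\varepsilon^2).
$$

The multiparticle canonical operator of [2] is then $K^N_\varphi=J^N_\varphi\,\gamma_{\hat n}(N^{-1/2})^{1/2}$.

We shall expand the contraction

$$
\mathcal U^N(t)=(J^N_{\varphi^t})^*e^{-itH_N}J^N_{\varphi^0}:\ \mathcal F_{\varphi^0}\to\mathcal F_{\varphi^t}.
$$

If $\Psi_N^0=J^N_{\varphi^0}\chi$, then $\Psi^t_N=J^N_{\varphi^t}\mathcal U^N(t)\chi$. The product initial state corresponds to $\chi=\Omega$.

**2.** Let $h$ be any self-adjoint operator in $L^2(\mathcal X)$, and let $V$ be a bounded real symmetric function. For every unit vector $\varphi^0$, Picard iteration gives a unique global mild solution of (2). Suppose that for some $\kappa>0$ and $0<\theta<1$,

$$
\int_0^\tau\big\||V|^{1/2}(e^{-ith}\otimes e^{-ith})\psi\big\|^2dt\le\kappa\tau^\theta\|\psi\|^2\qquad(0<\tau\le1,\ \psi\in L^2(\mathcal X^2)).\tag{6}
$$

This always holds with $\kappa\ge\|V\|_\infty$. What matters below is that the constants do not otherwise depend on $\|V\|_\infty$.

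**Theorem 1.** *There are a constant $C=C(\kappa,\theta)$ and $N$-independent linear operators $\mathcal U_m(t)$, $m\ge0$, from $\bigcup_{\alpha>0}e^{-\alpha\hat n}\mathcal F_{\varphi^0}$ to $\mathcal F_{\varphi^t}$, with the following property. For $t\in\mathbb R$ and $0<\alpha\le1$ put*

$$
\beta=\alpha e^{-C(1+|t|)},\qquad \Gamma=\alpha^{-10}e^{C(1+|t|)}.
$$

*Then for all $N,L\ge1$ and $m\ge0$ (with $0^0=1$),*

$$
\|e^{\beta\hat n}\,\mathcal U^N(t)\,e^{-\alpha\hat n}\|\le2,\qquad \|e^{\beta\hat n}\,\mathcal U_m(t)\,e^{-\alpha\hat n}\|\le\Gamma(\Gamma m)^{m/2},\tag{7}
$$

$$
\Big\|e^{\beta\hat n}\Big(\mathcal U^N(t)-\sum_{m<L}N^{-m/2}\mathcal U_m(t)\Big)e^{-\alpha\hat n}\Big\|\le\Gamma\Big(\frac{\Gamma L}N\Big)^{L/2}.\tag{8}
$$

**3.** Now let $\mathcal X=\mathbb R^\nu$, let $h=-\Delta+U$ with $U$ real and bounded, and let

$$
V(x,y)=v(x-y)+V_\infty(x,y).
$$

Here $V_\infty$ is bounded, real and symmetric, and $v$ is real and even. We assume one of the following:

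(a) $v\in L^p(\mathbb R^\nu)$ with $\max(1,\nu/2)<p<\infty$;

(b) $\nu=1$ and $v$ is a finite signed measure. In this case we put $p=1$, and $\|v\|_1$ denotes the total variation.

The operator $H_N$ is defined as a form sum. Equation (2) is solved in the Strichartz class described in section 7.

**Theorem 2.** *For these potentials and every unit vector $\varphi^0\in L^2(\mathbb R^\nu)$, all conclusions of Theorem 1 hold. The constant $C$ depends only on $\nu$, $p$ and upper bounds for $\|v\|_p$, $\|V_\infty\|_\infty$, $\|U\|_\infty$.*

Taking $\alpha=1$ and $\chi_m^t=\mathcal U_m(t)\Omega$ gives (4). Choosing $L$ so that $\Gamma L/N\le1/e$ in (8) gives the next statement.

**Corollary.** *Under the hypotheses of Theorem 1 or 2, let $\Psi_N^0=J^N_{\varphi^0}\chi$, $N\ge e\Gamma$ and $L=\lfloor N/(e\Gamma)\rfloor$. Then*

$$
\Big\|\Psi_N^t-J^N_{\varphi^t}\sum_{m<L}N^{-m/2}\mathcal U_m(t)\chi\Big\|\le2\Gamma e^{-N/(6\Gamma)}\|e^{\alpha\hat n}\chi\|.
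$$

**Remarks.**

1. The vector $\chi$ may depend on $N$. This covers the initial data $K^N_\varphi g$ of [2]. There $g$ is a polynomial in $a^\pm$ applied to a Gaussian vector, so $\|e^{\alpha\hat n}g\|<\infty$ for small $\alpha$.

2. If $\|e^{\alpha\hat n}\chi\|$ is bounded in $N$ and $c<1/C$, the error stays smaller than every power of $1/N$ for $|t|\le c\log N$.

3. For fixed $L$, finitely many moments suffice. Apply (7) and (8) to $P_n\chi$ with $\alpha=1/(n+1)$ and sum over $n$. This gives the error $O(N^{-L/2})$ whenever $\|\hat n^{5L+11}\chi\|<\infty$.

## 3. Smoothing estimate along the Hartree solution

In sections 3–5 we work under the hypotheses of Theorem 1 and write $\varphi=\varphi^0$, $J=J^N_\varphi$.

**1.** Let $u(t)$ be the unitary propagator of $h+w^t-\mu^t/2$ with $u(0)=1$, so that $\varphi^t=u(t)\varphi$. Put

$$
W^t(x,y)=V(x,y)-w^t(x)-w^t(y)+\mu^t .
$$

Then

$$
H_N-\sum_i\Big(h+w^t-\frac{\mu^t}2\Big)_i=\frac1N\Big[\sum_{i<j}W^t(x_i,x_j)-\sum_i\Big(w^t(x_i)-\frac{\mu^t}2\Big)\Big].
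$$

A *letter* $e$ is a set of one or two particles. Each term in the square brackets, taken with its sign, belongs to one letter. Let $W_e(t)$ be this term multiplied by $(u(t)^*)^{\otimes N}$ on the left and by $u(t)^{\otimes N}$ on the right. It is bounded, self-adjoint and strongly continuous in $t$, and it acts only on the particles of $e$.

The operator $Z(t,s)=(u(t)^*)^{\otimes N}e^{-i(t-s)H_N}u(s)^{\otimes N}$ satisfies

$$
i\partial_tZ(t,s)=\frac1N\sum_eW_e(t)Z(t,s).\tag{9}
$$

Set $Y(t,s)=J^*Z(t,s)J$, and let $\hat u(t)=\bigoplus_nu(t)^{\otimes n}$. Then

$$
Y(t,s)Y(s,s')=Y(t,s'),\qquad \mathcal U^N(t)=\hat u(t)Y(t,0).\tag{10}
$$

Let $p_i$ be the projector on $\varphi$ in the $i$-th variable. Since $\int W^t(x,y)|\varphi^t(y)|^2dy=0$, we have

$$
p_iW_{\{i,j\}}(t)p_i=0\qquad(i\ne j).\tag{11}
$$

**2.** For a half-open interval $I$, let $\mathcal D_\ell$ be its partition into $2^\ell$ equal half-open intervals. Denote by $\Delta^-$ and $\Delta^+$ the left and right halves of $\Delta\in\mathcal D_\ell$. For $s,t\in I$,

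$$
\mathbf 1_{s<t}=\sum_{\ell\ge0}\sum_{\Delta\in\mathcal D_\ell}\mathbf 1_{\Delta^-}(s)\mathbf 1_{\Delta^+}(t).\tag{12}
$$

For a strongly continuous family $A(t)$ of bounded operators, define

$$
[A]_\tau=\sup_{0<|I|\le\tau}|I|^{-\theta}\Big\|\int_IA(t)^*A(t)\,dt\Big\|.
$$

This quantity is unchanged when $A$ is tensored with an identity. Put $c_\theta=(1-2^{-\theta/2})^{-1}$.

**Lemma 1.** *If $I=[t_0,t_1)$ and $|I|\le\tau$, then*

$$
\Big\|A(t)\int_{t_0}^tB(s)^*F(s)\,ds\Big\|_{L^2(I)}\le c_\theta\tau^\theta\big([A]_\tau[B]_\tau\big)^{1/2}\|F\|_{L^2(I)}.
$$

**Proof.** By duality, $\|\int_{\Delta^-}B^*F\|^2\le[B]_\tau|\Delta|^\theta\|F\|^2_{L^2(\Delta)}$. Insert (12). The squared norm of the contribution of level $\ell$ is

$$
\sum_{\Delta\in\mathcal D_\ell}\int_{\Delta^+}\Big\|A(t)\int_{\Delta^-}B^*F\Big\|^2dt\le[A]_\tau[B]_\tau(2^{-\ell}\tau)^{2\theta}\|F\|^2_{L^2(I)}.
$$

Take square roots and sum over $\ell$. ∎

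**Lemma 2.** *There is $\tau_0=\tau_0(\kappa,\theta)\in(0,1]$ such that, as an operator inequality,*

$$
\int_I|W_e(t)|\,dt\le8\kappa|I|^\theta\tag{13}
$$

*for every letter $e$ and every interval $I$ of length at most $\tau_0$.*

**Proof.** A scalar phase of $u$ does not affect the claim, so in this proof we omit $\mu^t/2$ from its generator. Let $u_0(t)=e^{-ith}$. For unitary families $z,z'$ put

$$
k_\tau(z,z')=\big[\,|V|^{1/2}(z\otimes z')\big]_\tau .
$$

This is symmetric in $z,z'$, and $k_\tau(u_0,u_0)\le\kappa$ for $\tau\le1$. From $|w^t(x)|\le\int|V(x,y)|\,|(u(t)\varphi)(y)|^2dy$ we get

$$
\big[\,|w|^{1/2}z\big]_\tau\le k_\tau(z,u).\tag{14}
$$

Let $X(\tau)=\max\{k_\tau(u_0,u),k_\tau(u,u)\}$. Duhamel's formula reads

$$
u(t)=u_0(t)\Big(u_0(t_0)^*u(t_0)-i\int_{t_0}^tu_0(s)^*w^su(s)\,ds\Big).
$$

Apply Lemma 1 with

$$
A=|V|^{1/2}(u_0\otimes z),\qquad B=|w|^{1/2}u_0\otimes1,\qquad F=\big(\operatorname{sgn}(w)|w|^{1/2}u\otimes1\big)\psi .
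$$

Together with (14), this gives

$$
k_\tau(u,z)\le k_\tau(u_0,z)\big(1+c_\theta\tau^\theta X(\tau)\big)^2.
$$

Taking first $z=u_0$ and then $z=u$, we obtain

$$
X(\tau)\le\kappa\big(1+c_\theta\tau^\theta X(\tau)\big)^4.\tag{15}
$$

Choose $\tau_0\le1$ so that $(1+4c_\theta\kappa\tau_0^\theta)^4\le2$. Since $X(\tau)\le\|V\|_\infty\tau^{1-\theta}$, we have $X(2^{-l}\tau_0)\le2\kappa$ for large $l$. Cutting an interval in half shows that $X(2\tau)\le2X(\tau)$. So if $X(\tau)\le2\kappa$ and $2\tau\le\tau_0$, then $X(2\tau)\le4\kappa$, and (15) improves this to $X(2\tau)\le2\kappa$. By induction, $X(\tau_0)\le2\kappa$.

Finally, $|W^t|\le|V|+|w^t(x)|+|w^t(y)|+|\mu^t|$, and $|\mu^t|\le\||w^t|^{1/2}u(t)\varphi\|^2$. By (14), each of these four terms contributes at most $2\kappa|I|^\theta$ to (13). The same bounds cover the one-particle letters. ∎

## 4. Estimate of the perturbation series

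Let $I=[t_0,t_*)$ with $|I|\le\tau_0$. The Dyson series for (9) converges, because its generator is bounded. It has the form

$$
Z(t_*,t_0)=\sum_{r\ge0}N^{-r}\sum_{X\subset\{1,\dots,N\}}D_{X,r},\tag{16}
$$

$$
D_{X,r}=(-i)^r\sum_{e_1\cup\dots\cup e_r=X}\ \int_{t_0<t_1<\dots<t_r<t_*}W_{e_r}(t_r)\cdots W_{e_1}(t_1)\,dt_1\cdots dt_r ,
$$

with $D_{\emptyset,0}=1$. The operator $D_{X,r}$ acts only on the particles of $X$ and does not depend on $N$.

Call two words $(e_1,\dots,e_r)$ *equivalent* if one is obtained from the other by exchanges of adjacent disjoint letters.

**Lemma 3.** *The sum of the integrals over the words of one equivalence class has norm at most $(8\kappa c_\theta^2|I|^\theta)^r$.*

**Proof.**

1. Fix a word of the class. Call $(i,j)$, $i<j$, a *link* if some particle belongs to $e_i$ and $e_j$ but to no letter between them. At most two links start at each position, and at most two end there.

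Positions with intersecting letters are joined by a chain of links. Hence, in the partial order generated by the links, incomparable positions carry disjoint letters, and their operators commute. The words of the class correspond bijectively to the linear extensions of this order. The simplices of these extensions fill, up to a null set, the region where $t_i<t_j$ for all links. The sum in question therefore equals

$$
\int_{I^r}\prod_{\text{links }(i,j)}\mathbf 1_{t_i<t_j}\ W_{e_r}(t_r)\cdots W_{e_1}(t_1)\,dt_1\cdots dt_r .\tag{17}
$$

2. Expand each indicator by (12), and fix a level $\ell_\lambda$ for every link $\lambda$. Attach to $\lambda$ an auxiliary Hilbert space with an orthonormal basis labelled by $\mathcal D_{\ell_\lambda}$. Let $\xi^\pm_\lambda(t)$ be the vector with components $\mathbf 1_{\Delta^\pm}(t)$. It is either zero or the basis vector labelled by the interval containing $t$. The factor contributed by $\lambda=(i,j)$ is the inner product $(\xi^+_\lambda(t_j),\xi^-_\lambda(t_i))$.

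The corresponding term of (17) thus factorizes as $T_r\cdots T_1$, where

$$
T_i=\int_IW_{e_i}(t)\otimes\Big|\bigotimes_{\lambda\text{ starts at }i}\xi^-_\lambda(t)\Big\rangle\Big\langle\bigotimes_{\lambda\text{ ends at }i}\xi^+_\lambda(t)\Big|\,dt .
$$

In this product $T_i$ is tensored with the identity on the spaces of the links passing over position $i$. This does not change its norm.

3. Write a vector $f$ in the domain of $T_i$ as a family $(f_{\boldsymbol\Delta})$ of wave functions, indexed by tuples of intervals, one for each link ending at $i$. Write a vector $g$ in the target space as $(g_{\boldsymbol\Delta'})$ in the same way. Let $\boldsymbol\Delta(t)$ and $\boldsymbol\Delta'(t)$ be the tuples of intervals containing $t$. By the Cauchy–Schwarz inequality,

$$
|(g,T_if)|^2\le\int_I\big(g_{\boldsymbol\Delta'(t)},|W_{e_i}(t)|g_{\boldsymbol\Delta'(t)}\big)dt\int_I\big(f_{\boldsymbol\Delta(t)},|W_{e_i}(t)|f_{\boldsymbol\Delta(t)}\big)dt .
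$$

Let $\ell$ be the largest level of a link ending at $i$, and $\ell'$ the largest level of a link starting at $i$; take zero if there is no such link. Each value of $\boldsymbol\Delta(t)$ is attained on a single interval, of length $2^{-\ell}|I|$. By (13), the second integral is at most $8\kappa(2^{-\ell}|I|)^\theta\|f\|^2$. The first is treated alike. The maximum of two levels is at least half their sum, so

$$
\|T_i\|\le8\kappa|I|^\theta\,2^{-\theta(\ell+\ell')/2}\le8\kappa|I|^\theta\prod_{\lambda\text{ starts or ends at }i}2^{-\theta\ell_\lambda/4}.
$$

Every link occurs in two such products. Hence

$$
\|T_r\cdots T_1\|\le(8\kappa|I|^\theta)^r\prod_\lambda2^{-\theta\ell_\lambda/2}.
$$

By dominated convergence, (17) is the sum of these products over all levels. Each of the at most $2r$ links contributes a factor $c_\theta$. ∎

**Lemma 4.** *Let $|X|=k$. There are at most $(32k)^r$ classes of words of length $r$ with union $X$. Consequently*

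$$
\|D_{X,r}\|\le(\delta k)^r,\qquad \delta=256\,\kappa c_\theta^2|I|^\theta.\tag{18}
$$

**Proof.** We use the normal form of [24]. Put a position in layer $l$ if the longest chain of linked positions ending at it has $l$ elements. The letters of one layer are disjoint, and every letter of layer $l+1$ meets a letter of layer $l$. Writing the layers in succession gives a word of the class, so the layers determine the class.

Mark one particle in each letter. In layer $l+1$, choose it among the particles covered by layer $l$. A layer is determined by its set of marked particles and the partner of each; the partner in a one-particle letter is the particle itself.

There are at most $2^r$ choices for the sizes $r_1,r_2,\dots$ of the layers. The marked set can be chosen in at most $2^k\le4^r$ ways in the first layer, and in at most $4^{r_l}$ ways in layer $l+1$. There are at most $k^r$ choices of partners. The product is at most $(32k)^r$, and (18) follows from Lemma 3. ∎

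## 5. Evolution over a short time interval

Fix $\tau=\tau(\kappa,\theta)\le\tau_0$ so small that $243e^4\delta\le e^{-3}$ whenever $|I|\le\tau$. Put $\Pi_M=\sum_{n\le M}P_n$.

**Lemma 5.** *Let $0\le t_*-t_0\le\tau$ and $Y=Y(t_*,t_0)$.*

*1. For all $N$ and $0\le\sigma\le1$,*

$$
\|e^{\sigma\hat n}Ye^{-3\sigma\hat n}\|\le3^\sigma.\tag{19}
$$

*2. For each integer $M\ge1$ there is an $N$-independent operator function $F_M(\varepsilon)$, holomorphic near the disc $|\varepsilon|^2\le1/(6M)$, such that $\|F_M(\varepsilon)\|\le e^{3M}$ on this disc and*

$$
\|Y\Pi_M-F_M(N^{-1/2})\|\le e^{-M}\qquad(N\ge6M).\tag{20}
$$

**Proof.**

1. By (5) and (16), for $n,n'\le N$,

$$
P_{n'}YP_n=\binom Nn^{-1/2}\binom N{n'}^{-1/2}\sum_{|S|=n,\ |S'|=n'}\ \sum_{X,r}N^{-r}\,\iota_{S'}^*D_{X,r}\,\iota_S .
$$

A term vanishes unless $S\setminus X=S'\setminus X$. For the remaining terms put

$$
s=|S\setminus X|,\quad j=|X\cap S\cap S'|,\quad b=|S\setminus S'|,\quad b'=|S'\setminus S|,\quad c=|X\setminus(S\cup S')|.
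$$

Then $n=s+j+b$, $n'=s+j+b'$ and $k=|X|=j+b+b'+c$. By permutation symmetry, the operator $E_{\mathbf q}=\iota_{S'}^*D_{X,r}\iota_SP_n$ depends only on $\mathbf q=(s,j,b,b',c,r)$. It does not depend on $N$, and its norm is at most $(\delta k)^r$.

Define the degree of a particle in a word by counting 1 for each two-particle letter containing it and 2 for each one-particle letter containing it. The degrees add up to $2r$. Suppose a particle $i\notin S\cup S'$ has degree 1. The projector $p_i$ stands on both sides of the word and commutes with all its factors but one, so the word contributes zero by (11). We may therefore restrict the sum to

$$
j+b+b'+2c\le2r.\tag{21}
$$

In particular $k\le2r$, $n'\le n+2r$, and $m:=2r-b-b'-2c\ge0$.

2. Let $\varepsilon=N^{-1/2}$. The number of triples $(S,S',X)$ with given $s,j,b,b',c$ is $N^{s+k}\gamma_{s+k}/(s!\,j!\,b!\,b'!\,c!)$. Also $\binom Nn=N^n\gamma_n/n!$, and $s+k-(n+n')/2-r=-m/2$. Hence $Y$ is the sum of the operators

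$$
Y_{\mathbf q}(\varepsilon)=\rho_{\mathbf q}(\varepsilon)\,\varepsilon^m\,\frac{\sqrt{n!\,n'!}}{s!\,j!\,b!\,b'!\,c!}\,E_{\mathbf q},\qquad \rho_{\mathbf q}=\frac{\gamma_{s+k}}{\sqrt{\gamma_n\gamma_{n'}}},
$$

over all $\mathbf q$ satisfying (21) and $s+k\le N$. Since $s+k\ge n,n'$, the function $\rho_{\mathbf q}$ is a product of the factors $1-l\varepsilon^2$, $l<s+k$, each raised to the power $0$, $1/2$ or $1$.

The multinomial theorem gives

$$
\sqrt{n!\,n'!}\le3^{(n+n')/2}\,s!\,j!\sqrt{b!\,b'!}.
$$

For complex $\varepsilon$ with $|\varepsilon|^2k\le1$, the inequality $k^l\le e^k\,l!$ gives

$$
|\varepsilon|^mk^r=(|\varepsilon|^2k)^{m/2}k^{(b+b')/2+c}\le e^{2k}\sqrt{b!\,b'!}\;c!.
$$

For such $\varepsilon$, therefore,

$$
\|Y_{\mathbf q}(\varepsilon)\|\le|\rho_{\mathbf q}(\varepsilon)|\,3^n(3e^4\delta)^r.
$$

For fixed $n$ and $r$ there are at most $(2r+1)^4\le81^r$ indices $\mathbf q$. By the choice of $\tau$, the sum of the norms of these terms is at most

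$$
3^ne^{-3r}\max_{\mathbf q}|\rho_{\mathbf q}(\varepsilon)|.\tag{22}
$$

3. For $\varepsilon=N^{-1/2}$ and $s+k\le N$ we have $\varepsilon^2k\le1$ and $|\rho_{\mathbf q}|\le1$. So

$$
\|e^{\hat n}Ye^{-3\hat n}\|\le\sum_{n,r\ge0}e^{n+2r}\,3^ne^{-3r}\,e^{-3n}\le3 .
$$

The function $z\mapsto e^{z\hat n}Ye^{-3z\hat n}$ is entire and bounded on the strip $0\le\operatorname{Re}z\le1$, because $Y=\Pi_NY\Pi_N$. Its norm is at most 1 on $\operatorname{Re}z=0$ and at most 3 on $\operatorname{Re}z=1$. The three lines theorem gives (19).

4. Let $F_M(\varepsilon)$ be the sum of $Y_{\mathbf q}(\varepsilon)$ over all $\mathbf q$ satisfying (21) with $n,r\le M$. In these terms $s+k\le3M$. On the disc $|\varepsilon|^2\le1/(6M)$ they are holomorphic, $|\varepsilon|^2k\le1$, and $|\rho_{\mathbf q}|\le(3/2)^{3M}$. By (22),

$$
\|F_M(\varepsilon)\|\le1.6\,(81/8)^M\le e^{3M}.
$$

For $N\ge6M$ all these terms occur in $Y\Pi_M$. The other terms of $Y\Pi_M$ contribute at most $\sum_{n\le M}3^n\sum_{r>M}e^{-3r}\le e^{-M}$. ∎

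**Remark.** With the coupling $1/(N-1)$ used in [10], the one-particle letters are absent and $Y_{\mathbf q}$ acquires a factor $(1-\varepsilon^2)^{-r}$. For $N\ge2$ this factor is absorbed by halving $\delta$, so Theorems 1 and 2 also hold for that coupling.

## 6. From holomorphic approximations to an asymptotic series

The next lemma is in the spirit of Bernstein's inverse theorems of approximation theory. Its hypothesis gives smallness only at the discrete points $\varepsilon=N^{-1/2}$.

**Lemma 6.** *Let $B\ge2$ be an integer, and let $x_N$, $N\ge1$, be elements of a Banach space with $\|x_N\|\le B$. Suppose that for every $M\ge1$ there is a function $f_M$, holomorphic near the disc $|\varepsilon|^2\le1/(BM)$, such that $\|f_M\|\le e^{BM}$ on this disc and*

$$
\|x_N-f_M(N^{-1/2})\|\le Be^{-M/B}\qquad(N\ge BM).
$$

*Put $\Gamma_0=2^{19}B^{10}$. Then there are elements $y_m$ with $\|y_m\|\le\Gamma_0(\Gamma_0m)^{m/2}$ such that*

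$$
\Big\|x_N-\sum_{m<L}N^{-m/2}y_m\Big\|\le\Gamma_0\Big(\frac{\Gamma_0L}N\Big)^{L/2}\qquad(N,L\ge1).
$$

**Proof.** Put $f_0=0$ and $g_M=f_M-f_{M-1}$. Then $\|g_M\|\le2e^{BM}$ on the $M$-th disc, and $\|g_M(N^{-1/2})\|\le3Be^{-M/B}$ for $N\ge BM$.

1. We first extend the smallness to a real interval. Let $K=2BM$, and let $G(z)=g_M(z^{-1/2})$ for $\operatorname{Re}z\ge BM$. For real $x\ge4K$, interpolate $G$ at the $2K$ integers $\lfloor x\rfloor-K+1,\dots,\lfloor x\rfloor+K$.

At the point $x$, each Lagrange basis polynomial has modulus at most $K!^2/(K!\,(K-1)!)=K$. Write the remainder by Hermite's formula, as an integral over the circle $|z-x|=3K$. Every node $l$ satisfies $|x-l|\le K$ and $|z-l|\ge2K$, so the remainder is at most $4^{-K}\sup\|G\|$. Hence

$$
\|G(x)\|\le6K^2Be^{-M/B}+2\cdot4^{-K}e^{BM}\le25B^3M^2e^{-M/B}.
$$

This bounds $g_M$ on $[0,\rho]$, where $\rho=(8BM)^{-1/2}$.

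2. We next extend it to a complex disc. Consider $g_M(\rho\zeta^2)$ in the upper half of the unit disc. The preceding bound holds on the diameter. The harmonic measure of the semicircle is

$$
\omega(\zeta)=\frac2\pi\arg\frac{1+\zeta}{1-\zeta}\le2|\zeta|.
$$

By the two constants theorem,

$$
\|g_M(\rho\zeta^2)\|\le25B^3M^2\exp\big(-(1-\omega)M/B+\omega BM\big).
$$

For $|\zeta|\le1/(8B^2)$ the exponent is at most $-M/(2B)$. With $Q=2^{15}B^9$ and $A=225B^5$, we obtain $\|g_M(\varepsilon)\|\le Ae^{-M/(4B)}$ for $|\varepsilon|^2\le1/(QM)$. The Taylor coefficients of $g_M$ therefore satisfy

$$
\|g_{M,m}\|\le Ae^{-M/(4B)}(QM)^{m/2}.\tag{23}
$$

3. Define $y_m=\sum_{M\ge1}g_{M,m}$. The stated bound on $y_m$ follows from (23) and

$$
\sum_{M\ge1}M^{m/2}e^{-M/(4B)}\le8B(4Bm)^{m/2}.\tag{24}
$$

Let $\varepsilon=N^{-1/2}$ and $M_0=\lfloor N/(4Q)\rfloor$. Then

$$
x_N-\sum_{m<L}\varepsilon^my_m=\big(x_N-f_{M_0}(\varepsilon)\big)+\sum_{M\le M_0}\sum_{m\ge L}\varepsilon^mg_{M,m}-\sum_{M>M_0}\sum_{m<L}\varepsilon^mg_{M,m}.
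$$

The first term has norm at most $2Be^{-N/(4QB)}\le2B(2QBL/N)^{L/2}$.

Put $z=(QM/N)^{1/2}$. For $M\le M_0$ we have $z\le1/2$, so $\sum_{m\ge L}z^m\le2(2z)^L$. For $M>M_0$ we have $z>1/2$, so $\sum_{m<L}z^m\le2(2z)^L$. By (23) and (24), the two double sums together have norm at most $16AB(16BQL/N)^{L/2}$. Since $16BQ=\Gamma_0$ and $16AB+2B\le\Gamma_0$, the claim follows. ∎

## 7. Proofs of the theorems

**1. Proof of Theorem 1.** Condition (6) is invariant under $(h,V)\to(-h,-V)$, so we may take $t\ge0$. Divide $[0,t]$ into $R=\lfloor t/\tau\rfloor+1$ equal intervals. By (10), $Y(t,0)=Y^{(R)}\cdots Y^{(1)}$, and Lemma 5 applies to each factor.

Put $\beta_0=\alpha3^{-R}/2$. Applying (19) with $\sigma=\alpha/3,\alpha/9,\dots$ gives

$$
\|e^{2\beta_0\hat n}Y^{(i)}\cdots Y^{(1)}e^{-\alpha\hat n}\|\le3^{\alpha/2}\le2\qquad(0\le i\le R).\tag{25}
$$

We apply Lemma 6, in the space of bounded operators, to

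$$
x_N=e^{\beta_0\hat n}Y(t,0)e^{-\alpha\hat n},\qquad f_M(\varepsilon)=e^{\beta_0\hat n}\Pi_MF_M^{(R)}(\varepsilon)\cdots F_M^{(1)}(\varepsilon)e^{-\alpha\hat n}.
$$

We have $\|x_N\|\le2$, and $\|f_M\|\le e^{(3R+1)M}$ on the disc of Lemma 5.

Let $N\ge6M$ and $\varepsilon=N^{-1/2}$. By (20), $\|F^{(i)}_M\|\le2$. Write $Y^{(i)}-F^{(i)}_M=(Y^{(i)}\Pi_M-F_M^{(i)})+Y^{(i)}(1-\Pi_M)$. Then (20) and (25) give

$$
\|(Y^{(i)}-F_M^{(i)})Y^{(i-1)}\cdots Y^{(1)}e^{-\alpha\hat n}\|\le e^{-M}+2e^{-2\beta_0M}\le3e^{-2\beta_0M}.
$$

Replacing the factors one at a time, we find

$$
\|\Pi_Mx_N-f_M(\varepsilon)\|\le3(2^R-1)e^{-\beta_0M}.
$$

By (25) also $\|(1-\Pi_M)x_N\|\le2e^{-\beta_0M}$. So the hypotheses of Lemma 6 hold with $B=\lceil6\cdot3^R/\alpha\rceil$.

Define $\mathcal U_m(t)=\hat u(t)e^{-\beta_0\hat n}y_me^{\alpha\hat n}$. Asymptotic coefficients are unique, so the definitions for different $\alpha$ agree. For a suitable $C(\kappa,\theta)$ we have $\beta\le\beta_0$ and $\Gamma_0\le\Gamma$. Since $\hat u(t)$ is unitary and commutes with $\hat n$, the estimates (7) and (8) follow. ∎

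**2. Proof of Theorem 2.** Let $\eta_j$ be a sequence of smooth even nonnegative mollifiers. Put $v_j=\eta_j*v$ and $V_j=v_j(x-y)+V_\infty$. Each $V_j$ is bounded, and $\|v_j\|_p\le\|v\|_p$. Set $\theta=1-\nu/(2p)$.

We use the Strichartz estimates [26, Section 2.3]. Call a pair $(q,\varrho)$ admissible if $2/q=\nu(1/2-1/\varrho)$, $2<q\le\infty$ and $2\le\varrho\le\infty$. For such pairs, $e^{it\Delta}$ maps $L^2$ boundedly into $L^q_tL^\varrho_x$, and the Duhamel operator maps the dual space of one admissible pair into the space of any other.

*Condition (6) holds uniformly in $j$.* The free motion of the centre of mass commutes with $v_j(x-y)$. In the relative coordinate, Hölder's inequality and the admissible pair $(4p/\nu,2p')$ give

$$
\int_0^\tau\!\!\int|v_j|\,|e^{2it\Delta}f|^2dx\,dt\le\|v\|_p\,\tau^\theta\|e^{2it\Delta}f\|^2_{L_t^{4p/\nu}L_x^{2p'}}\le C\|v\|_p\tau^\theta\|f\|^2 .
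$$

By Duhamel's formula and Minkowski's inequality, including $U$ multiplies this bound by at most $(1+2\|U\|_\infty)^2$. The term $V_\infty$ adds at most $\|V_\infty\|_\infty\tau$.

*The $N$-particle evolutions converge.* By Sobolev's inequality, the potentials $v_j$ and $v$ are infinitesimally form bounded with respect to $-\Delta$, uniformly in $j$. Moreover $v_j\to v$ in the norm of operators $H^1\to H^{-1}$. In case (a) this follows from $\|v_j-v\|_p\to0$. In case (b) it follows because a product of two functions in $H^1(\mathbb R)$ is Hölder continuous of order $1/2$, with a bilinear bound. Hence for fixed $N$ the Hamiltonians converge in the norm resolvent sense, and their groups converge strongly.

*The Hartree solutions converge.* Take the admissible pair $q=8p/\nu$, $\varrho=4p/(2p-1)$. The inequalities of Young and Hölder give, on a time interval $I$,

$$
\|(v*\rho)f\|_{L^{q'}L^{\varrho'}}\le|I|^\theta\|v\|_p\|\rho\|_{L^{q/2}L^{\varrho/2}}\|f\|_{L^qL^\varrho}.\tag{26}
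$$

First omit $\mu^t/2$ from (2), and estimate the terms with $U$ and $V_\infty$ in $L^1_tL^2_x$. By (26), the Duhamel map is a contraction on a ball of $\mathcal S(I)=C(I;L^2)\cap L^q(I;L^\varrho)$. The length of $I$ and the radius of the ball can be chosen the same for $v$, all $v_j$ and all unit initial vectors. Subtracting the integral equations gives, for a sufficiently short $I$ starting at $t_0$,

$$
\|\varphi_j-\varphi\|_{\mathcal S(I)}\le C\|\varphi_j^{t_0}-\varphi^{t_0}\|+C\big\|\eta_j*|\varphi|^2-|\varphi|^2\big\|_{L^{q/2}L^{\varrho/2}}+\tfrac12\|\varphi_j-\varphi\|_{\mathcal S(I)}.
$$

The middle term tends to zero. Thus $\varphi_j\to\varphi$ on the first interval. In particular $\|\varphi^t\|=1$, so the argument can be repeated on all subsequent intervals. By (26), $\mu_j\to\mu$ in $L^1_{\rm loc}$, and the convergence persists when the phase is restored.

*The coefficients converge.* We have shown that $\mathcal U^N_j(t)\to\mathcal U^N(t)$ strongly in $\mathcal F$ for every $N$. Let $\chi\in e^{-\alpha\hat n}\mathcal F_{\varphi^0}$, and suppose that $\mathcal U_{l,j}(t)\chi$ converges as $j\to\infty$ for all $l<m$. Apply (8) with $L=m+1$ to $V_j$ and $V_{j'}$ and subtract. This gives

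$$
\limsup_{j,j'\to\infty}\|\mathcal U_{m,j}(t)\chi-\mathcal U_{m,j'}(t)\chi\|\le\mathrm{const}\cdot N^{-1/2}
$$

for every $N$, so the left side vanishes. By induction all the limits

$$
\mathcal U_m(t)\chi=\lim_{j\to\infty}\mathcal U_{m,j}(t)\chi\tag{27}
$$

exist. The estimates (7) and (8) pass to the limit by lower semicontinuity of $\|e^{\beta\hat n}\cdot\|$. The vectors (27) lie in the closed subspace $\mathcal F_{\varphi^t}$, being asymptotic coefficients of a sequence in it. ∎

## 8. The corrections and the divergence of the series

**1.** Let $V$ be bounded. Denote by $a^\pm(x)$ the creation and annihilation operators of $\mathcal F_{\varphi^t}$. Omitting the index $t$, put

$$
\begin{aligned}
\mathcal K_0&=\int w(x)\varphi(x)a^+(x),&\mathcal K_1&=\iint W(x,y)\varphi(x)\varphi^*(y)a^+(x)a^-(y),\\
\mathcal K_2&=\frac12\iint W(x,y)\varphi(x)\varphi(y)a^+(x)a^+(y),&\mathcal K_3&=\iint W(x,y)\varphi(y)a^+(x)a^+(y)a^-(x),
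\end{aligned}
$$

$$
\mathcal K_4=\frac12\iint W(x,y)a^+(x)a^+(y)a^-(x)a^-(y)-\int\Big(w(x)-\frac\mu2\Big)a^+(x)a^-(x).
$$

Let $S_l=(1-\varepsilon^2(\hat n+l))^{1/2}$. Second quantization of (9), together with (11), shows that on the subspace $\hat n\le N$ the generator of $Y(t,0)$ is the value at $\varepsilon=N^{-1/2}$ of

$$
G(t,\varepsilon)=\hat u(t)^*\Big\{\Big(\mathcal K_1-\frac\mu2\Big)S_0^2+\big[\mathcal K_2S_0S_1+\varepsilon(\mathcal K_3-\mathcal K_0)S_0+\text{h.c.}\big]+\varepsilon^2\mathcal K_4\Big\}\hat u(t).
$$

This is the familiar computation of [2, 7, 10]. The Taylor coefficient $G_l(t)$ of $\varepsilon^l$ is a polynomial in $a^\pm$ of degree at most $l+2$. It preserves $\mathcal E=\bigcap_kD(\hat n^k)$.

**Lemma 7.** *For bounded $V$, the operators $Y_m(t)=\hat u(t)^*\mathcal U_m(t)$ satisfy*

$$
Y_m(t)\chi=\delta_{m0}\chi-i\int_0^t\sum_{l=0}^mG_l(s)Y_{m-l}(s)\chi\,ds.\tag{28}
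$$

**Proof.** Apply $P_n$ to the integral equation for $Y(t,0)\chi$. The operator $P_nG(s,\varepsilon)$ is bounded and holomorphic near $\varepsilon=0$, uniformly in $s$. The expansion (8) is uniform on bounded time intervals. Hence its coefficients are continuous in $s$, and we may compare powers of $N^{-1/2}$ under the integral. ∎

Thus the coefficients obey the recursion of [2, Section 7] and [10], written in our normalization. For singular potentials they are the limits (27).

We recall the standard properties of the quadratic generator $G_0$, whose one-particle part is bounded and whose pair kernel is square integrable [27, 4, 10]. Its propagator is unitary and acts continuously on $\mathcal E$. Conjugation by it takes each operator $a^+[f]+a^-[g]$ to an operator of the same form. By (28), this propagator is $Y_0(t)$.

**2.** We now bound the coefficients from below.

**Theorem 3.** *Under the hypotheses of Theorem 1 or 2, let $f\perp\varphi^0$ be a unit vector, and put*

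$$
d=\big(\mathcal U_0(t)a^+[f]^3\Omega,\ \mathcal U_1(t)\Omega\big).
$$

*Then for all $m\ge1$,*

$$
\|\mathcal U_m(t)\Omega\|\ge(|d|/6)^m\sqrt{m!}.\tag{29}
$$

*If $V$ is bounded and $\mathcal K_3\mathcal K_2\Omega\ne0$ at $t=0$, then $f$ can be chosen so that $d\ne0$ for all sufficiently small $t\ne0$.*

**Proof.**

1. Let $V$ be bounded, and put $\tilde G_l=Y_0^*G_lY_0$. By (28),

$$
Y_0(t)^*Y_m(t)\Omega=\sum_{r=1}^m(-i)^r\sum_{\substack{l_1+\dots+l_r=m\\ l_i\ge1}}\int_0^tdt_r\cdots\int_0^{t_2}dt_1\ \tilde G_{l_r}(t_r)\cdots\tilde G_{l_1}(t_1)\Omega .
$$

Consider the derivation $\partial X=[a^-[f],X]$ on operators preserving $\mathcal E$. Since $a^-[f]\Omega=0$,

$$
(a^+[f]^{3m}\Omega,X\Omega)=(\Omega,(\partial^{3m}X)\Omega).
$$

The operator $Y_0a^-[f]Y_0^*$ is linear in $a^\pm$, so a commutator with it lowers the degree of a polynomial. Hence $\partial^{l+3}\tilde G_l=0$, and $\partial^3\tilde G_1(s)$ is a scalar $c(s)$.

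By the Leibniz rule, $\partial^{3m}$ annihilates the product above unless $\sum(l_i+2)=m+2r\ge3m$. This forces $r=m$ and $l_i=1$ for all $i$. In that case the result is $(3m)!\,6^{-m}\prod_ic(t_i)$. For $m=1$ we get $d=-i\int_0^tc(s)ds$. For general $m$, therefore,

$$
\big(\mathcal U_0(t)a^+[f]^{3m}\Omega,\ \mathcal U_m(t)\Omega\big)=\frac{(3m)!}{m!}\Big(\frac d6\Big)^m.
$$

By (27) this identity extends to singular potentials. Now $\mathcal U_0$ is a contraction, $\|a^+[f]^{3m}\Omega\|^2=(3m)!$, and $(3m)!\ge m!^3$. This proves (29).

2. For bounded $V$,

$$
d=-i\int_0^t\big(Y_0(s)a^+[f]^3\Omega,\ G_1(s)Y_0(s)\Omega\big)ds .
$$

We have $P_3G_1(s)\Omega=0$, and $Y_0(s)=1-isG_0(0)+o(s)$ on vectors of $\mathcal E$. At $s=0$ one finds $P_3[G_1,G_0]\Omega=\mathcal K_3\mathcal K_2\Omega$. Consequently

$$
d=-\frac{t^2}2\big(a^+[f]^3\Omega,\ \mathcal K_3\mathcal K_2\Omega\big)+o(t^2).
$$

The vectors $a^+[f]^3\Omega$ span a dense subspace of $P_3\mathcal F_{\varphi^0}$, so the leading coefficient is nonzero for some $f$. ∎

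**Example.** Let $V(x,y)=\sigma(x)\sigma(y)$, where $\sigma$ is real and bounded, $\int\sigma|\varphi^0|^2=0$, and $\sigma^2\varphi^0$ is not proportional to $\varphi^0$. Let $g$ be the component of $\sigma^2\varphi^0$ orthogonal to $\varphi^0$. At $t=0$ we have $W=V$ and

$$
\mathcal K_3\mathcal K_2\Omega=a^+[\sigma\varphi^0]^2a^+[g]\Omega\ne0 .
$$

The functions $\sigma$ and $\varphi^0$ can be taken smooth, so this example lies in the class considered in [2].

**Remark.** If $d\ne0$, the series $\sum N^{-m/2}\mathcal U_m(t)\Omega$ diverges for every $N$, and the growth $m^{m/2}$ in (7) is exact up to a factor $\mathrm{const}^m$. Let $\mathcal R_L$ be the norm in $\mathcal F$ of the remainder after $L$ terms. Then for every $L\ge1$,

$$
\mathcal R_L+\mathcal R_{L+1}\ge\Big(\frac{|d|^2}{36N}\Big)^{L/2}\sqrt{L!}\ \ge\ e^{-18N/|d|^2}.
$$

So the factor $L^{L/2}$ in (8) cannot be lowered, and no two consecutive truncations are both more than exponentially accurate.

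## 9. Chaos conservation for singular interactions

Let $\Psi_N^0=(\varphi^0)^{\otimes N}$. Denote by $\mathcal R^t_{1,N}$ the one-particle correlation operator, that is, the partial trace of $|\Psi_N^t\rangle\langle\Psi_N^t|$ over $N-1$ particles.

**Theorem 4.** *Under the hypotheses of Theorem 1 or 2, there is a constant $C'$, depending on the same quantities as $C$, such that*

$$
\operatorname{Tr}\big|\mathcal R^t_{1,N}-|\varphi^t\rangle\langle\varphi^t|\big|\le\frac{e^{C'(1+|t|)}}N .
$$

**Proof.** Take $\alpha=1$, $\chi_N=\mathcal U^N(t)\Omega$ and $\chi_0=\mathcal U_0(t)\Omega$. Decompose $\mathcal R^t_{1,N}-|\varphi^t\rangle\langle\varphi^t|$ into blocks with respect to $\mathbb C\varphi^t\oplus\{\varphi^t\}^\perp$. Each diagonal block has trace norm $(\chi_N,\hat n\chi_N)/N$, which is at most $2/(\beta N)$ by (7).

The off-diagonal blocks have rank at most one. For a unit vector $f\perp\varphi^t$,

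$$
(f,\mathcal R^t_{1,N}\varphi^t)=N^{-1/2}(\chi_N,A\chi_N),\qquad A=(1-\hat n/N)_+^{1/2}a^-[f].
$$

The vector $\chi_0$ has only even components, by (27) and because $G_0$ preserves the parity of $\hat n$. Hence $(\chi_0,A\chi_0)=0$. Since $\|Ae^{-\beta\hat n}\|\le\beta^{-1/2}$, the estimates (7) and (8) with $L=1$ give

$$
|(\chi_N,A\chi_N)|\le4\beta^{-1/2}\Gamma^{3/2}N^{-1/2}.
$$

Adding the four blocks completes the proof. ∎

For the full wave function, (8) gives

$$
\min_{c\in\mathbb C}\|\Psi_N^t-c(\varphi^t)^{\otimes N}\|^2=1-|(\Omega,\mathcal U_0(t)\Omega)|^2+O(N^{-1/2}).
$$

Thus the criterion found in [2] persists for singular interactions: the wave function factorizes asymptotically at time $t$ if and only if $\mathcal U_0(t)\Omega$ is proportional to the vacuum.

## 10. Conclusions

The large-$N$ series of Maslov and Shvedov is controlled to all orders by the two-particle smoothing estimate (6), with constants independent of $\|V\|_\infty$ and of the energy of the initial state. It therefore extends to Coulomb and stronger singularities and to the $\delta$-interaction on the line. Although the series diverges in general, its truncation at an order proportional to $N$ gives the wave function with exponentially small error.

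Some questions remain. The sum over dyadic levels in Lemma 3 needs $\theta>0$, so the inverse square potential and the three-dimensional Gross–Pitaevskii scaling are not covered. We have not proved Borel summability at fixed particle number. The inequality (29) holds for all our potentials, but we have verified $d\ne0$ only for bounded ones.
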